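\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Dif}{\mathrm D}
\newcommand{\ep}{\varepsilon}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A Chord Method in QP-Time-Dependent KAM Theory]{A Chord Method in QP-Time-Dependent KAM Theory for Lagrangian Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

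\begin{abstract}
We give a short, self-contained proof of the a-posteriori KAM theorem of Calleja, Haro and Porras for Hamiltonian systems with quasi-periodic (QP) time dependence. The transversal frame and the torsion are computed on the initial torus and are never updated. Each step displaces the torus along this fixed frame and then changes its internal angles. The error is only required to decrease geometrically. In return, the iteration needs no symplectic frame, no reducibility lemma and no propagation of the torsion condition.

The proof covers arbitrary exact symplectic forms and Riemannian metrics, and gives the constants in closed form. For $(\gamma,\tau)$-Diophantine frequencies and a strip of width $\rho$, it requires the invariance error to be small compared with $\gamma^2\rho^{2\tau+1}$, instead of $\gamma^4\rho^{4\tau}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

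The theorems of Kolmogorov, Arnold and Moser \cite{Kol,Arn,Mos62} produce quasi-periodic motions in systems close to integrable ones. In their a-posteriori versions, closeness to integrability is replaced by the knowledge of one torus that almost solves the invariance equation. This point of view appears in the work of Salamon and Zehnder \cite{SZ}. It was developed into the parameterization method by de la Llave, Gonz\'alez, Jorba and Villanueva \cite{LGJV}, and made quantitative in \cite{HCFLM,FHL,HL}.

Motivated by forced problems in celestial mechanics and plasma physics, Calleja, Haro and Porras \cite[Theorem 3.1]{CHP} proved a theorem of this kind for Hamiltonians that depend quasi-periodically on time. Like its predecessors, their proof is a quasi-Newton method. On every iterate it builds a frame, shows that the frame is almost symplectic, and shows that it makes the linearized equation almost triangular. It then estimates the changes of the frame, of the torsion and of the inverse of the averaged torsion, so that the step can be repeated. These verifications make up most of the proof.

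We prove the same theorem by a \emph{chord method}, that is, a Newton method whose coefficients are frozen at the initial approximation. Freezing is possible for the following reason. Let $\mu^{-1}$ be the loss in one small divisor equation. We keep the invariance error $E$ of size $\mu\ep$ and its normal component $F$ of size $\mu^2\ep$. The displacement that removes $F$ then has size $\mu\ep$, the same as $E$. Hence a fixed relative error $\kappa$ in the coefficients of the tangential equation contributes only a multiple of $\kappa\mu\ep$ to the next error, with no small divisor. Only the normal equation must be solved accurately, and a single identity, \eqref{eq:normal} below, does this for any transversal frame.

As a result, the frame and the torsion are examined once, in Lemma~\ref{lem:frame}. That lemma replaces the symplecticity, torsion and reducibility estimates of \cite[Sections 4.3--4.5 and Appendix B]{CHP}. Steps 4--7 of the Iterative Lemma of \cite{CHP} reduce to the remark that one $n\times n$ matrix stays close to the identity. Besides Taylor's formula and Cauchy's inequality, the only analytic tool is R\"ussmann's estimate for the linear small divisor equation, which we also prove.

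Several ingredients are known. The closest works are those of Villanueva \cite{Vil} and Figueras and Haro \cite{FH}, on autonomous systems. From them we take the different weights for the two errors, and the idea of applying the tangential correction by composition, as in Moser's linearization of flows on tori \cite{Mos66}. They obtain the threshold $\gamma^2\rho^{2\tau+1}$, and its validity in the present setting is anticipated, without proof, in \cite{CHP}. Both use Newton-type schemes: \cite{Vil} replaces the invariance equation by three equations, and \cite{FH} updates the symplectic frame and the torsion at each step. A fixed transversal field occurs in \cite{FHL} and \cite[Chapter 4]{HCFLM}, where it serves to build a new symplectic frame on each iterate. That KAM iterations need not converge superlinearly was shown by R\"ussmann \cite{Rus10} and P\"oschel \cite{Pos}. The identities of Section~\ref{ssec:lin} and Lemma~\ref{lem:lag} are standard in the parameterization method, and the torsion formula is that of \cite{CHP}. What appears to be new is the observation that the weights allow the frame and the torsion to be frozen. In another direction, Alazard and Shao \cite{AS} replace the iteration by a fixed point theorem. Their argument rests on paradifferential calculus, and their theorems are stated in Sobolev spaces near a flat torus.

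Section~\ref{sec:back} fixes the notation and the initial frame. Section~\ref{sec:thm} states the theorem and its constants. Section~\ref{sec:lemmas} contains three preparatory lemmas, and Section~\ref{sec:proof} contains the iteration. R\"ussmann's estimate is proved in the appendix.

\section{Background and basic constructions}\label{sec:back}

\subsection{Notation}

Let $n,\ell\ge1$ and $d=n+\ell$. Points of $\TT^d=\RR^d/\ZZ^d$ are written $x=(\theta,\varphi)\in\TT^n\times\TT^\ell$, and $\TT^d_r$ is the complex strip $\max_i|\mathrm{Im}\,x_i|<r$. A function is \emph{real-analytic on $\TT^d_r$} if it is holomorphic there and real on $\TT^d$. Its average over $\TT^d$ is denoted by $\aver{\cdot}$.

The theorem is stated in the norms of \cite{CHP}. For a matrix function,
\[
\norm{A}_r=\max_i\sum_j\sup_{\TT^d_r}|A_{ij}|,
\]
and likewise on other domains and for constant matrices. For a derivative $\Dif^kA$, the sum also runs over the indices of differentiation. Distances between sets refer to the maximum norm.

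In the proofs we use the Hermitian norm $|\cdot|$ on vectors and the induced operator norms, which are invariant under transposition. Their supremum on $\TT^d_r$ is $|\cdot|_r$. Our matrices have at most $2n$ rows and columns. Hence $|A|\le2n\norm A$ for matrices and their derivatives, $\norm A_r\le 2n|A|_r$ for matrices, and $\norm v_r\le|v|_r$ for vectors. For vector functions we put $|v|_{1,r}=\max\{|v|_r,|\Dif_\theta v|_r\}$. Cauchy's inequality gives
\[
|v|_{1,r-\delta}\le |v|_r/\delta\qquad(0<\delta\le1,\ \delta<r).
\]

A vector $\nu=(\omega,\alpha)\in\RR^n\times\RR^\ell$ is \emph{$(\gamma,\tau)$-Diophantine} if $|k\cdot\nu|\ge\gamma|k|_1^{-\tau}$ for all $k\in\ZZ^d\setminus\{0\}$, where $|k|_1=\sum_i|k_i|$. We set
\[
\fL=-\omega\cdot\partial_\theta-\alpha\cdot\partial_\varphi,\qquad
\fR v=-\sum_{k\ne0}\frac{\hat v_k}{2\pi \mathrm i\,k\cdot\nu}\,\mathrm e^{2\pi\mathrm ik\cdot x}.
\]
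Thus $\fR v$ is the only solution of $\fL u=v-\aver v$ with zero average.

\subsection{QP Hamiltonian systems and invariant tori}

Let $\cM\subset\RR^{2n}$ be open, with an exact symplectic form of matrix $\Omega=(\Dif a)^\top-\Dif a$ and a Riemannian metric of matrix $G$. Put $J=-\Omega^{-1}G$. A Hamiltonian $h:\cM\times\TT^\ell\to\RR$ defines the system
\[
\dot z=Z(z,\varphi):=\Omega(z)^{-1}\Dif_zh(z,\varphi)^\top,\qquad\dot\varphi=\alpha .
\]
We write $\Dif$ for $\Dif_z$. For each $\varphi$ the field $Z(\cdot,\varphi)$ preserves the symplectic form, so
\begin{equation}\label{eq:cartan}
\Dif\Omega[Z]+(\Dif Z)^\top\Omega+\Omega\,\Dif Z=0 .
\end{equation}

To a map $K:\TT^d\to\cM$ we attach
\begin{equation}\label{eq:objects}
E=Z(K,\varphi)+\fL K,\qquad L=\Dif_\theta K,\qquad \Lambda=-L^\top\Omega(K),\qquad F=\Lambda E .
\end{equation}
We call $E$ the \emph{invariance error} and $F$ the \emph{normal error}. The equation $E=0$ says that $(\theta,\varphi)\mapsto(K(\theta,\varphi),\varphi)$ parameterizes an invariant torus with frequencies $(\omega,\alpha)$. Objects attached to maps $K_0$, $K'$, $\bar K$ carry the same decoration as the map. Functions on phase space are evaluated along the map under discussion.

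\subsection{Linearized dynamics}\label{ssec:lin}

The linearization of $E$ at $K$ is $\cX V=\Dif Z\,V+\fL V$, which we apply to matrix functions with $2n$ rows. Differentiating $E$ gives $\cX L=\Dif_\theta E$. Since $\fL K=E-Z$, the Leibniz rule and \eqref{eq:cartan} give
\begin{equation}\label{eq:green}
\fL(U^\top\Omega V)=(\cX U)^\top\Omega V+U^\top\Omega\,\cX V+U^\top\Dif\Omega[E]\,V .
\end{equation}
With $U=L$ this becomes
\begin{equation}\label{eq:normal}
\Lambda\,\cX V=\fL(\Lambda V)+RV,\qquad R:=(\Dif_\theta E)^\top\Omega+L^\top\Dif\Omega[E].
\end{equation}

\subsection{The initial frame and its torsion}\label{ssec:frame}

Let $K_0$ be the given approximate torus. The following matrices are evaluated along $K_0$ and \emph{stay fixed throughout the paper}:
\begin{gather*}
B=(L_0^\top GL_0)^{-1},\qquad N=JL_0B,\qquad S=N^\top\Omega N,\\
W=(N-L_0S)^\top\Omega=N^\top\Omega-S\Lambda_0,\qquad \Theta=W\cX_0N .
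\end{gather*}
From $-\Omega J=G$ we get $\Lambda_0N=I$, whose transpose is $N^\top\Omega L_0=I$. Therefore
\begin{equation}\label{eq:dual}
\Lambda_0N=I,\qquad WN=0,\qquad WL_0=I-S\Lambda_0L_0 .
\end{equation}
To define the torsion, put
\[
T_h=\Omega\big(\Dif Z-\Dif J[Z]J^{-1}-J\,\Dif Z\,J^{-1}\big),\qquad \hat T=(N-L_0S)^\top T_hN .
\]
As in \cite{CHP}, \emph{Case II} refers to a general metric and \emph{Case III} to a metric with $J^2=-I$. The \emph{torsion} is
\begin{equation}\label{eq:T}
T=\tfrac12(\hat T+\hat T^\top)\quad\text{in Case II},\qquad T=N^\top T_hN\quad\text{in Case III}.
\end{equation}

\begin{remark}
This is exactly the torsion of \cite{CHP}. Our $N$ is called $\tilde N$ there, and the normal frame used there in Case II is $N_*=N-\frac12L_0S$. Since $\hat T=(2N_*-N)^\top T_hN$, the first formula in \eqref{eq:T} expands to
\[
T=-\tfrac12N^\top(T_h+T_h^\top)N+N^\top T_h^\top N_*+N_*^\top T_hN,
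\]
which is the definition given there.
\end{remark}

\section{The a-posteriori KAM theorem for QP Hamiltonian systems}\label{sec:thm}

\subsection{Statement}

\begin{theorem}\label{thm:KAM}
In the setting of Section~\ref{sec:back}, assume the following for some $\rho>0$.
\begin{itemize}
\item[$H_1$] The functions $\Omega,G,J,h,Z,T_h$ extend holomorphically to $\cB\times\TT^\ell_\rho$, where $\cB\subset\CC^{2n}$ is a domain whose real points lie in $\cM$. On this set, the norms $\norm\cdot$ of $\Omega$, $\Dif\Omega$, $J$, $\Dif J$, $\Dif^2Z$ and $T_h$ are at most $c_0$.
\item[$H_2$] The map $K_0:\TT^d_\rho\to\cB$ is real-analytic, and
\[
\norm{L_0}_\rho<\sigma_L,\qquad\norm{L_0^\top}_\rho<\sigma_{L^\top},\qquad\dist(K_0(\TT^d_\rho),\partial\cB)>0 .
\]
\item[$H_3$] The matrix $B$ exists on $\TT^d_\rho$, and $\norm B_\rho<\sigma_B$.
\item[$H_4$] The matrix $\aver T$ is invertible, and $\norm{\aver T^{-1}}<\sigma_T$.
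\item[$H_5$] The vector $(\omega,\alpha)$ is $(\gamma,\tau)$-Diophantine, with $\gamma>0$ and $\tau\ge d-1$.
\end{itemize}
Given $0<\rho_\infty<\rho$, let $\fC_0,\fC_1,\fC_2$ be the constants \eqref{eq:consts}. Suppose that
\begin{equation}\label{eq:small}
\frac{\fC_1\norm{E_0}_\rho}{\gamma^4\rho^{4\tau}}=\frac{\fC_0\norm{E_0}_\rho}{\gamma^2\rho^{2\tau+1}}<1 .
\end{equation}
Then there is a map $K_\infty$, real-analytic on a strip wider than $\TT^d_{\rho_\infty}$, such that $Z(K_\infty,\varphi)+\fL K_\infty=0$ and
\begin{equation}\label{eq:open}
\norm{L_\infty}_{\rho_\infty}<\sigma_L,\qquad\norm{L_\infty^\top}_{\rho_\infty}<\sigma_{L^\top},\qquad\dist(K_\infty(\TT^d_{\rho_\infty}),\partial\cB)>0 .
\end{equation}
Each $K_\infty(\cdot,\varphi)$, $\varphi\in\TT^\ell$, is a Lagrangian immersion. If $E_0=0$ then $K_\infty=K_0$, and otherwise
\begin{equation}\label{eq:close}
\norm{K_\infty-K_0}_{\rho_\infty}<\frac{\fC_2\norm{E_0}_\rho}{\gamma^2\rho^{2\tau}} .
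\end{equation}
\end{theorem}

\subsection{The constants}

Let $M\ge10$ bound the norms $|\cdot|$ of $\Omega$, $\Dif\Omega$, $J$, $\Dif J$, $\Dif^2Z$, $T_h$ on $\cB\times\TT^\ell_\rho$, and also the numbers
\[
|L_0|_\rho+1,\quad|B|_\rho,\quad|N|_\rho,\quad|S|_\rho,\quad|W|_\rho,\quad|\hat T|_\rho+1,\quad|\aver T^{-1}| .
\]
One can always take $M=m^{13}$ with $m=2n\max\{1,c_0,\sigma_L,\sigma_B,\sigma_T\}$, because $|N|\le m^3$, $|S|\le m^7$, $|W|\le m^4+m^9$ and $|\hat T|\le m^7+m^{12}$. With $c_R$ from Lemma~\ref{lem:russ}, put
\begin{gather*}
\beta=\min\big\{\sigma_L-\norm{L_0}_\rho,\ \sigma_{L^\top}-\norm{L_0^\top}_\rho,\ \dist(K_0(\TT^d_\rho),\partial\cB)\big\},\\
\kappa=\min\Big\{\frac1{4^{\tau+1}M^9},\frac\beta{3n}\Big\},\qquad
\delta_0=\min\Big\{1,\frac{\rho-\rho_\infty}{15}\Big\},\qquad c=\max\{c_R,\gamma\delta_0^\tau\},
\end{gather*}
and
\begin{equation}\label{eq:consts}
\fC_0=\frac{2nc^2M^{10}}\kappa\Big(\frac\rho{\delta_0}\Big)^{2\tau+1},\quad
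\fC_1=\gamma^2\rho^{2\tau-1}\fC_0,\quad
\fC_2=3nc^2M^7\Big(\frac\rho{\delta_0}\Big)^{2\tau}.
\end{equation}

\begin{remark}
Theorem~\ref{thm:KAM} contains \cite[Theorem 3.1]{CHP}. In $H_1$ we have made explicit two conventions on which the proof in \cite{CHP} also relies: the bounds hold for complex $\varphi$, and real points of $\cB$ belong to the phase space. We do not need the other global bounds assumed there, the restriction $\ell\le n$, or any assumption that $K_0$ is Lagrangian.

The constants \eqref{eq:consts} depend only on data that also enter the constants of \cite{CHP}. If $\gamma$ or $\rho$ tends to zero, with $\rho_\infty/\rho$ and the other data fixed, then $\fC_0$ and $\fC_2$ stay bounded and $\fC_1$ tends to zero. Their numerical values differ from those tabulated in \cite{CHP}. We have not optimized them, and we do not claim that they are smaller in every example.
\end{remark}

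\section{Some lemmas on approximately invariant tori}\label{sec:lemmas}

We assume the hypotheses of Theorem~\ref{thm:KAM} from now on.

\subsection{Estimates for the small divisor equation}

\begin{lemma}[R\"ussmann \cite{Rus75}]\label{lem:russ}
If $v$ is a bounded holomorphic vector function on $\TT^d_r$ and $0<\delta<r$, then
\[
|\fR v|_{r-\delta}\le\frac{c_R}{\gamma\delta^\tau}|v|_r,\qquad c_R^2=\frac{2^d\,\Gamma(2\tau+1)}{12\,(2\pi)^{2\tau}} .
\]
\end{lemma}

The proof is in Appendix~\ref{app}. To each $0<\delta\le\delta_0$ we attach the number $\mu=\gamma\delta^\tau/c$. Then $\mu\le1$ and $|\fR v|_{r-\delta}\le|v|_r/\mu$. The inequalities to be propagated by the iteration are
\begin{equation}\label{eq:ind}
|E|_r\le\mu\ep,\qquad|F|_r\le\mu^2\ep,\qquad M^8\ep\le\kappa\delta .
\end{equation}
They hold for $K_0$ with $(r,\delta,\ep)=(\rho,\delta_0,\ep_0)$, where
\[
\ep_0=2nM^2\norm{E_0}_\rho/\mu_0^2,\qquad \mu_0=\gamma\delta_0^\tau/c .
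\]
Indeed, the first two follow from $|E_0|_\rho\le2n\norm{E_0}_\rho$ and $|\Lambda_0|_\rho\le M^2$, and the third follows from \eqref{eq:small}. Below we use $M\ge10$, $M^9\kappa\le\frac14$ and $\mu,\delta\le1$ without comment.

\subsection{The normal error and approximate Lagrangianity}

\begin{lemma}\label{lem:lag}
Let $K:\TT^d_r\to\cB$ be real-analytic, with $2\delta<r\le\rho$. Then
\[
\aver F=0,\qquad|\Lambda L|_{r-2\delta}\le\frac{2|F|_r}{\mu\delta} .
\]
\end{lemma}

\begin{proof}
For constant vector fields $s,t$ on $\TT^d$, acting as derivations, the relation $\Omega=(\Dif a)^\top-\Dif a$ gives
\[
(sK)^\top\Omega\,(tK)=s(a^\top tK)-t(a^\top sK).
\]
Take $s=\partial_{\theta_i}$, and $t=\partial_{\theta_j}$ or $t=\fL$. With $p=L^\top a$ and $\curl p=\Dif_\theta p-(\Dif_\theta p)^\top$, we obtain
\[
\Lambda L=\curl p,\qquad F=\fL p-\nabla_\theta\big(h(K,\varphi)+a^\top\fL K\big).
\]
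So both have zero average, and $\fL(\Lambda L)=\curl F$. Hence $\Lambda L=\curl\fR F$ on $\TT^d$, and on the strip by analytic continuation. Now apply Lemma~\ref{lem:russ} and Cauchy's inequality.
\end{proof}

\subsection{Control of the initial frame and torsion}

\begin{lemma}\label{lem:frame}
With $r_0=\rho-2\delta_0$ we have
\[
|I-L_0W-N\Lambda_0|_{r_0}\le\kappa,\qquad|\Theta|_{r_0}\le M,\qquad|\aver\Theta-\aver T|\le\kappa .
\]
\end{lemma}

\begin{proof}
We omit the subscript $0$ on objects attached to $K_0$, and put $e=\ep_0/\delta_0\le M^{-8}\kappa$. By \eqref{eq:ind} and Lemma~\ref{lem:lag}, on $\TT^d_{r_0}$,
\[
|E|\le e,\qquad|\Dif_\theta E|\le e,\qquad|R|\le2M^2e,\qquad|\Lambda L|\le2e .
\]

Consider the square matrices $P=(L\ \ N)$ and $Q=\left(\begin{smallmatrix}W\\ \Lambda\end{smallmatrix}\right)$, with $|P|\le2M$ and $|Q|\le2M^2$. By \eqref{eq:dual}, $|QP-I|\le3Me\le\frac12$. So $P$ and $Q$ are invertible, and $PQ-I=P(QP-I)(QP)^{-1}Q$ has norm at most $24M^4e\le\kappa$. This is the first bound.

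From $\fL J=\Dif J[E-Z]$ and $\fL L=\Dif_\theta E-\Dif Z\,L$ we get
\[
\cX(JL)=\Omega^{-1}T_hJL+\Dif J[E]L+J\Dif_\theta E .
\]
Since $WJL=WNB^{-1}=0$, the derivative of $B$ does not contribute to $\Theta=W\cX(JLB)$. Thus
\[
\Theta-\hat T=W\big(\Dif J[E]L+J\Dif_\theta E\big)B,\qquad|\Theta-\hat T|\le2M^4e\le 1 .
\]
This gives the second bound.

In Case II, it also shows that the symmetric part of $\aver\Theta$ is within $2M^4e$ of $\aver T$. For the antisymmetric part, put $Y=N^\top\Omega\,\cX N$. Equation \eqref{eq:normal} with $V=N$, and the average of \eqref{eq:green} with $U=V=N$, give
\[
\Theta=Y-SRN,\qquad\aver{Y-Y^\top}=-\aver{N^\top\Dif\Omega[E]N} .
\]
So the antisymmetric part of $\aver\Theta$ has norm at most $3M^4e$, and $|\aver\Theta-\aver T|\le5M^4e\le\kappa$.

In Case III, $J^\top\Omega J=GJ=\Omega$, so $S=-B\Lambda LB$ and $|S|\le2M^2e$. Since $\hat T-T=SL^\top T_hN$, we get $|\Theta-T|\le2M^4e+2M^5e\le\kappa$.
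\end{proof}

\section{Proof of the KAM theorem}\label{sec:proof}

\subsection{The chord method}

One step takes $K$ to $K'$, and then $K'$ to $\bar K$:
\begin{gather}
K'=K+N(\Lambda N)^{-1}(b-\fR F),\qquad b=\aver T^{-1}\aver{\Theta\,\fR F-WE},\label{eq:move}\\
\bar K(\theta,\varphi)=K'\big(\theta+\xi(\theta,\varphi),\varphi\big),\qquad\xi=-\fR(WE').\label{eq:repar}
\end{gather}
Here $N,W,\Theta,T$ are the fixed matrices of Section~\ref{ssec:frame}. Up to small remainders, \eqref{eq:move} turns the error into $L'\zeta$ with $\aver\zeta=0$, and \eqref{eq:repar} removes such an error. Both operations preserve reality on $\TT^d$.

If $|K-K_0|_{1,r}\le2\kappa$, then $K(x)$ lies in the ball of radius $2\kappa<\beta$ about $K_0(x)$. This ball is convex and contained in $\cB$, so Taylor's formula applies in it. In particular, any two such maps satisfy
\begin{equation}\label{eq:lip}
|L|_r\le M,\qquad|\Lambda|_r\le M^2,\qquad|\Lambda'-\Lambda|_r\le2M^2|K'-K|_{1,r} .
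\end{equation}

\subsection{One step of the iteration}

\begin{lemma}[Iterative Lemma]\label{lem:step}
Let $0<\delta\le\delta_0$ and $6\delta<r\le r_0$. Let $K$ be real-analytic on $\TT^d_r$, with $|K-K_0|_{1,r}\le\kappa$, and suppose that \eqref{eq:ind} holds. Then $\bar K:\TT^d_{r-6\delta}\to\cB$ is real-analytic and satisfies \eqref{eq:ind} with $(r-6\delta,\delta/2,\ep/4)$ in place of $(r,\delta,\ep)$. Moreover,
\begin{equation}\label{eq:incr}
|\bar K-K|_{r-6\delta}\le M^5\ep,\qquad|\bar K-K|_{1,r-6\delta}\le M^5\ep/\delta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Size of the displacement.}
Put $\Pi=I-L_0W-N\Lambda$. By \eqref{eq:dual}, \eqref{eq:lip} and Lemma~\ref{lem:frame},
\begin{equation}\label{eq:near}
|\Lambda N-I|_r\le2M^3\kappa\le\tfrac12,\qquad|\Pi|_r\le3M^3\kappa\le\tfrac12 .
\end{equation}
Write $\eta=b-\fR F$, $y=(\Lambda N)^{-1}\eta$ and $u=Ny=K'-K$. On $\TT^d_{r-\delta}$ we have $|\fR F|\le\mu\ep$, and therefore
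\begin{gather*}
|b|\le2M^2\mu\ep,\qquad|\eta|\le3M^2\mu\ep,\qquad|y|\le M^3\mu\ep,\\
|u|\le M^4\mu\ep\le M^{-4}\kappa\mu\delta .
\end{gather*}
Hence $|u|_{1,r-2\delta}\le M^{-4}\kappa\mu$ and $|K'-K_0|_{1,r-2\delta}\le2\kappa$.

\medskip
\emph{Step 2: The error after the displacement.}
All bounds in this step hold on $\TT^d_{r-2\delta}$. By Taylor's formula,
\[
E'=E+\cX u+q,\qquad|q|\le M|u|^2\le M\kappa\mu^2\ep .
\]
Since $\aver F=0$, we have $\fL(\Lambda u)=\fL\eta=-F$. So \eqref{eq:normal} and the bound $|R|\le2M^2\mu\ep/\delta$ give
\begin{equation}\label{eq:LE}
\Lambda E'=Ru+\Lambda q,\qquad|\Lambda E'|\le2M^3\kappa\mu^2\ep .
\end{equation}
Since $WN=0$, we have $W\cX_0u=\Theta y$. So $WE'=WE+\Theta\eta+w$, where
\begin{gather*}
w=\Theta(I-\Lambda N)y+W\big(\Dif Z(K,\varphi)-\Dif Z(K_0,\varphi)\big)u+Wq,\\
|w|\le(2M^7+M^6+M^2)\kappa\mu\ep\le3M^7\kappa\mu\ep .
\end{gather*}
The choice of $b$ gives $\aver{WE+\Theta\eta}=(\aver\Theta-\aver T)b$. By Lemma~\ref{lem:frame},
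\begin{equation}\label{eq:WE}
|WE'|\le4M^3\mu\ep,\qquad|\aver{WE'}|\le4M^7\kappa\mu\ep .
\end{equation}

We recover $E'$ from the identity $E'=L_0WE'+N\Lambda E'+\Pi E'$. With \eqref{eq:near}--\eqref{eq:WE}, it gives $|E'|\le2M(4M^3+1)\mu\ep\le M^5\mu\ep$. Put $\zeta=WE'-\aver{WE'}$, so that $|\zeta|\le8M^3\mu\ep$. The same identity gives
\[
E'-L'\zeta=L_0\aver{WE'}+N\Lambda E'+\Pi E'+(L_0-L')\zeta,
\]
and hence
\begin{equation}\label{eq:tangent}
|E'-L'\zeta|\le(4M^8+2M^4+3M^8+16M^3)\kappa\mu\ep\le8M^8\kappa\mu\ep .
\end{equation}
Finally, $|\Lambda'-\Lambda|\le2M^{-2}\kappa\mu$ by \eqref{eq:lip}, so
\begin{equation}\label{eq:F1}
|F'|\le|\Lambda E'|+|\Lambda'-\Lambda|\,|E'|\le4M^3\kappa\mu^2\ep .
\end{equation}

\medskip
\emph{Step 3: The change of angles.}
We have $\xi=-\fR\zeta$ and $\fL\xi=-\zeta$. Thus
\[
|\xi|_{r-3\delta}\le8M^3\ep\le M^{-4}\kappa\delta,\qquad|\Dif_\theta\xi|_{r-4\delta}\le1 .
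\]
Let $\psi(\theta,\varphi)=(\theta+\xi,\varphi)$. For $x\in\TT^d_{r-5\delta}$, the segment from $x$ to $\psi(x)$ lies in $\TT^d_{r-4\delta}$. So $\bar K=K'\circ\psi$ maps $\TT^d_{r-5\delta}$ into $\cB$. On this strip the mean value inequality gives
\[
|\bar K-K|\le M|\xi|+|u|\le M^5\ep,\qquad
|\zeta\circ\psi-\zeta|\le\frac{8M^3\mu\ep}\delta\,|\xi|\le\kappa\mu\ep .
\]
The first bound and Cauchy's inequality prove \eqref{eq:incr}.

Because $\psi$ fixes $\varphi$, the chain rule gives $\bar E=E'\circ\psi-(L'\circ\psi)\zeta$ and $\bar\Lambda=(I+\Dif_\theta\xi)^\top(\Lambda'\circ\psi)$. Therefore
\begin{align*}
\bar E&=(E'-L'\zeta)\circ\psi+(L'\circ\psi)(\zeta\circ\psi-\zeta),\\
\bar F&=(I+\Dif_\theta\xi)^\top\big(F'\circ\psi-((\Lambda'L')\circ\psi)\,\zeta\big).
\end{align*}
Lemma~\ref{lem:lag} for $K'$ gives $|\Lambda'L'|_{r-4\delta}\le2|F'|_{r-2\delta}/(\mu\delta)$, and $|\zeta|\le\mu\delta/2$ by \eqref{eq:ind}. Using \eqref{eq:tangent} and \eqref{eq:F1}, we conclude that
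\begin{align*}
|\bar E|_{r-5\delta}&\le(8M^8+M)\kappa\mu\ep\le M^9\kappa\mu\ep,\\
|\bar F|_{r-5\delta}&\le4|F'|_{r-2\delta}\le M^9\kappa\mu^2\ep .
\end{align*}
Halving $\delta$ multiplies $\mu$ by $2^{-\tau}$, and $M^9\kappa\le4^{-\tau-1}$. So the first two inequalities of \eqref{eq:ind} hold with the new parameters. The third holds because $\ep/\delta$ is halved.
\end{proof}

\subsection{Convergence of the iteration}

\begin{proof}[Proof of Theorem~\ref{thm:KAM}]
Put $\delta_j=2^{-j}\delta_0$, $\ep_j=4^{-j}\ep_0$ and $r_{j+1}=r_j-6\delta_j$. The widths $r_j$ decrease to $r_\infty=\rho-14\delta_0>\rho_\infty$. Starting from $K_0$, define $K_{j+1}=\bar K_j$ by Lemma~\ref{lem:step} with parameters $(r_j,\delta_j,\ep_j)$. The lemma itself propagates \eqref{eq:ind}. Its other hypothesis holds at every step because, by \eqref{eq:incr},
\[
|K_j-K_0|_{1,r_j}\le\sum_{i<j}M^5\ep_i/\delta_i\le2M^5\ep_0/\delta_0\le\kappa .
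\]

By \eqref{eq:incr}, the maps $K_j$ converge uniformly on $\TT^d_{r_\infty}$ to a real-analytic map $K_\infty$, and their derivatives converge locally uniformly. We have $|K_\infty-K_0|_{1,r_\infty}\le\kappa$, which implies \eqref{eq:open} because $2n\kappa<\beta$. Since $|E_j|_{r_j}\le\ep_j\to0$, we get $E_\infty=0$. By \eqref{eq:near} the matrix $\Lambda_\infty N$ is invertible, so $L_\infty$ has rank $n$. By Lemma~\ref{lem:lag}, $\Lambda_\infty L_\infty=0$, so the fibres are Lagrangian. Finally,
\[
\norm{K_\infty-K_0}_{\rho_\infty}\le\sum_{j\ge0}M^5\ep_j=\frac43M^5\ep_0=\frac89\,\frac{\fC_2\norm{E_0}_\rho}{\gamma^2\rho^{2\tau}} .
\]
This gives \eqref{eq:close} if $E_0\ne0$, and $K_\infty=K_0$ if $E_0=0$.
\end{proof}

\appendix

\section{Proof of R\"ussmann's estimate}\label{app}

We reproduce the classical argument of \cite{Rus75} for Lemma~\ref{lem:russ}. Apply Parseval's identity on the $2^d$ tori $\mathrm{Im}\,x\in\{-r',r'\}^d$, add the results, and let $r'\uparrow r$. This gives
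\[
\sum_k|\hat v_k|^2\mathrm e^{4\pi r|k|_1}\le2^d|v|_r^2 .
\]
The numbers $k\cdot\nu$ with $|k|_1\le t$ include $0$ and are at mutual distance at least $\gamma(2t)^{-\tau}$. Hence
\[
s(t):=\sum_{0<|k|_1\le t}\frac1{(k\cdot\nu)^2}\le\frac{\pi^2}3\,\frac{(2t)^{2\tau}}{\gamma^2},
\]
and
\[
\sum_{k\ne0}\frac{\mathrm e^{-4\pi\delta|k|_1}}{(k\cdot\nu)^2}
=\int_0^\infty4\pi\delta\,\mathrm e^{-4\pi\delta t}s(t)\,\mathrm dt
\le\frac{\pi^2\,\Gamma(2\tau+1)}{3\gamma^2(2\pi\delta)^{2\tau}} .
\]
The lemma follows by applying the Cauchy--Schwarz inequality to
\[
|\fR v|_{r-\delta}\le\frac1{2\pi}\sum_{k\ne0}|\hat v_k|\,\mathrm e^{2\pi r|k|_1}\cdot\frac{\mathrm e^{-2\pi\delta|k|_1}}{|k\cdot\nu|} .
\]

\end{document}
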